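\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\allowdisplaybreaks

\title{Chromatic Number and Spectra of Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cooper and Dutle proved that a $k$-uniform hypergraph with largest eigenvalue $\lambda$ has chromatic number at most $\lambda+1$. We improve this to $O(\lambda^{1/(k-1)})$, with an absolute implied constant, which is the correct order for every $k$. More precisely, if $\lambda\leq\rho^{k-1}$ and $\rho\geq 2$, then the list chromatic number is at most $\lceil(1+\epsilon_k)\rho+\frac12\ln\rho+2/\ln\rho\rceil$, where $\epsilon_k\to0$ as $k\to\infty$. The logarithmic term has no counterpart in the Erd\H{o}s--Lov\'asz bound by maximum degree. We show that it is necessary and that its coefficient $\frac12$ is optimal.
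\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The largest eigenvalue of a graph lies between its average and maximum degrees, and one may ask which theorems about the maximum degree survive when the eigenvalue is put in its place. The classical example is the inequality $\chi\leq\lmax+1$ of Wilf \cite{wil67}. Cooper and Dutle \cite{cd12} extended it to $k$-uniform hypergraphs, with $\lmax$ the largest eigenvalue of the adjacency hypermatrix. They pointed out that the Local Lemma of Erd\H{o}s and Lov\'asz \cite{el75} gives a bound of much smaller order in the maximum degree $\Delta$, namely
\begin{equation}\label{el}
\chi\leq\big\lceil(\ee k\Delta)^{1/(k-1)}\big\rceil.
\end{equation}
For $k\geq3$, Wanless and Wood \cite{ww} have sharpened the right side to $\lceil\frac{k-1}{k-2}((k-2)\Delta)^{1/(k-1)}\rceil$. However, a star has $\Delta=\lmax^k$, so these results do not improve on $\lmax+1$ when only the eigenvalue is known.

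Nor does Wilf's method. It uses only that the degeneracy is at most $\lmax$, and there are $d$-degenerate $k$-uniform hypergraphs with chromatic number $d+1$ (see Wood \cite{wood}). The closest result we know is due to Basu, Dhawan, Li, Liu, Luo, Methuku and Vo \cite{basu}, who show that a $d$-degenerate $k$-uniform hypergraph on $n$ vertices has $\chi=O(d^{1/(k-1)}+\ln n)$. This gives the right order in $\lmax$ provided that the number of vertices is not too large. Other spectral work on this chromatic number, such as \cite{kny,kenter,liuluo}, bounds it from below.

We prove that $\chi=O(\lmax^{1/(k-1)})$ for every uniform hypergraph with an edge, and we determine how far the analogy with (\ref{el}) extends. When $k$ is fixed and $\lmax\to\infty$, the Wanless--Wood bound holds asymptotically with $\lmax$ in place of $\Delta$. When the number $r$ of colors is fixed and $k\to\infty$, the analogy fails. The least maximum degree of a $k$-uniform hypergraph that is not $r$-colorable is $r^{k+o(k)}$, but we construct such hypergraphs with $\lmax\leq r^{(1-1/(2r))k+o(k)}$. Our upper bound on $\chi$ nearly matches them: the base of the exponential is
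$$
r-\tfrac12\ln r+O(1/\ln r).
$$

Section 2 recalls the facts we need about eigenvectors and develops a local lemma for random processes that take many steps. Section 3 proves the upper bounds, the main one being Theorem \ref{main}. Section 4 contains the examples that show their sharpness, and Section 5 lists some questions that remain.

\section{Eigenvectors and Local Lemmas}

A \emph{$k$-graph} is a finite $k$-uniform hypergraph, and we assume $k\geq3$ throughout. A coloring of the vertices is \emph{proper} if no edge is monochromatic. The \emph{list chromatic number} $\ch(H)$ is the least $r$ such that a proper coloring can be chosen from any assignment of lists of $r$ colors to the vertices. Thus $\chi(H)\leq\ch(H)$. We write $y_+=\max(y,0)$, and $x^e=\prod_{u\in e}x_u$ for an edge $e$.

\subsection{The Largest Eigenvalue}

\begin{definition}
A number $\lambda\in\mathbb{C}$ is an \emph{eigenvalue} of a $k$-graph $H$ if some non-zero $\bx\in\mathbb{C}^{V(H)}$ satisfies $\sum_{e\ni v}x^{e\setminus\{v\}}=\lambda x_v^{k-1}$ for every vertex $v$. The largest modulus of an eigenvalue is denoted $\lmax(H)$.
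\end{definition}

We use the Perron--Frobenius theorem in the following form \cite{cpz08,cd12}: if $H$ is connected, then $\lmax(H)$ is an eigenvalue with a strictly positive eigenvector.

\begin{lemma}\label{perron}
Let $H$ be a $k$-graph.
\begin{enumerate}
\item[(a)] For every $\delta>0$ there are integers $t(v)$ such that the numbers $x_v=\ee^{-\delta t(v)}$ satisfy $\sum_{e\ni v}x^e/x_v^k\leq\ee^{\delta(k-1)}\lmax(H)$ for all $v$.
\item[(b)] If a strictly positive vector satisfies $\sum_{e\ni v}x^e/x_v^k\leq\mu$ for all $v$, then $\lmax(H)\leq\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a positive eigenvector on each component and round its entries down to integer powers of $\ee^\delta$. Each ratio $x_u/x_v$ grows by a factor of at most $\ee^\delta$. For (b), let $\mathbf{y}$ be any eigenvector, and take absolute values in the eigenvalue equation at a vertex maximizing $|y_v|/x_v$.
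\end{proof}

Up to normalization, the ratios $x^e/x_v^k$ are the incidence weights of Lu and Man \cite{luman}.

\subsection{A Local Lemma for Sums}

Let $X_u$, $u\in U$, be finitely many independent random variables, each with finitely many values, all of positive probability. Fix $0<\epsilon\leq1$.

\begin{definition}
A \emph{term} is a non-negative function $m$ of the variables indexed by a set $S(m)\subseteq U$, its \emph{support}. A number $w(m)$ is a \emph{weight} for $m$ if for each $u\in S(m)$ there is a set $T$ with $u\in T\subseteq S(m)$ such that
$$
\E[m\mid X_v,\ v\notin T]\leq(1+\epsilon)^{-|T|}w(m)
$$
everywhere. If $S(m)=\emptyset$, we require $m\leq w(m)$ instead.
\end{definition}

Weights multiply when terms with disjoint supports are multiplied. For an example, let each $X_u$ be uniform on a list of $r$ colors, and put $\beta=r/(1+\epsilon)$. The indicator that $p$ given vertices all receive a prescribed color has weight $\beta^{-p}$. The indicator that they all receive the same color has weight $\beta^{1-p}$: for $p\geq2$ let $T$ omit one vertex other than $u$, and for $p=1$ take the support to be empty.

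The hypothesis of the next lemma is a column-sum condition of the kind used by Harris and Srinivasan \cite{hs}. The proof adapts the counting method of Rosenfeld \cite{ros} and of Wanless and Wood \cite{ww}.

\begin{lemma}\label{sums}
Let $0<\eta<1$, and let $Z_i=\sum_{m\in\cF_i}m$, $i\in I$, be finitely many finite sums of terms. Suppose that for every $i\in I$ and every $u\in U$,
$$
\sum_{m\in\cF_i}w(m)\leq\eta\qquad\text{and}\qquad
\sum_{j\in I}\ \sum_{m\in\cF_j:\,u\in S(m)}w(m)\leq(1-\eta)\epsilon.
$$
Then there is an outcome in which every $Z_i<1$.
\end{lemma}

\begin{proof}
For $W\subseteq U$, let $Z_i^W$ be the sum of those $m\in\cF_i$ with $S(m)\subseteq W$. For $J\subseteq I$, put $G(W,J)=\prod_{i\in J}(1-Z_i^W)_+$ and $P(W,J)=\E\,G(W,J)$. Shrinking $W$ cannot decrease $G(W,J)$. We show by induction on $|J|$ that, for all $W$, $u\in W$ and $i\in J$,
\begin{align}
(1-\eta)P(W,J-i)&\leq P(W,J),\label{addsum}\\
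P(W-u,J)&\leq(1+\epsilon)P(W,J).\label{addvar}
\end{align}
The case $J=\emptyset$ is trivial. Let $i\in J$ and $u\in S(m)\subseteq W$, and choose $T$ as in the definition of weight. Applying (\ref{addvar}) for $J-i$ once for each element of $T$ gives
\begin{equation}\label{oneterm}
\begin{split}
\E[m\,G(W-u,J-i)]&\leq\E[m\,G(W\setminus T,J-i)]\\
&\leq(1+\epsilon)^{-|T|}w(m)P(W\setminus T,J-i)\\
&\leq w(m)P(W,J-i).
\end{split}
\end{equation}
In particular $\E[m\,G(W,J-i)]\leq w(m)P(W,J-i)$, and this also holds when $S(m)=\emptyset$. Since $G(W,J)\geq(1-Z_i^W)G(W,J-i)$, we obtain (\ref{addsum}).

Next, changing one factor at a time shows that
$$
G(W-u,J)-G(W,J)\leq\sum_{i\in J}(Z_i^W-Z_i^{W-u})\,G(W-u,J-i).
$$
By (\ref{oneterm}), (\ref{addsum}) and the second hypothesis, the right side has expectation at most $\epsilon P(W,J)$. This proves (\ref{addvar}). Finally, (\ref{addsum}) gives $P(U,I)\geq(1-\eta)^{|I|}>0$.
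\end{proof}

\subsection{Processes with Many Steps}

A \emph{process} consists of finitely many steps, indexed by consecutive integers. In each step every vertex makes one of finitely many moves, possibly a trivial one. Given the past, these moves are independent, but their distributions may depend on the past in any way. A \emph{run} is an outcome of positive probability. We add idle steps at either end whenever convenient.

\begin{definition}
A \emph{test} of length $L$ with starting time $i$ consists of a set of vertices, which it is said to \emph{involve}, and non-negative random variables $m_i,\ldots,m_{i+L}$ with the following properties. The \emph{initial value} $m_i$ is a constant. For $i<j\leq i+L$, once the steps before $j$ are fixed, $m_j$ is a term in the moves of step $j$, supported on involved vertices, for which $m_{j-1}$ is a weight. We call $m_{i+L}$ the \emph{final value}.
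\end{definition}

\begin{lemma}\label{process}
Let $0<\eta<1/2$. Consider a process and a finite family of tests of length $L\geq1$, each involving at most $s$ vertices, and put $\Lambda=sL/(\eta\epsilon)$. Suppose that:
\begin{enumerate}
\item[(a)] for each vertex, the initial values of the tests involving it sum to at most $\Lambda^{-L}$;
\item[(b)] at each step some events, which may depend on the past, are \emph{forbidden}, and their indicators are terms with weights at most $\eta$, those whose support contains any one vertex having total weight at most $(1-2\eta)\epsilon$.
\end{enumerate}
Then there is a run in which no forbidden event occurs and, for all $u$ and $i$, the final values of the tests that involve $u$ and start at time $i$ sum to less than $1$.
\end{lemma}

\begin{proof}
Let $Z_{u,i}(j)=\Lambda^{i+L-j}\sum m_j$, where the sum is over the tests that involve $u$ and start at time $i$. By (a), $Z_{u,i}(i)\leq1$. We choose the steps in order, so that $Z_{u,i}(j)<1$ whenever $i<j\leq i+L$.

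At step $j$, apply Lemma \ref{sums} to these sums $Z_{u,i}(j)$ and to the indicators of the forbidden events, each regarded as a sum with one term. The terms of $Z_{u,i}(j)$ have total weight $Z_{u,i}(j-1)/\Lambda\leq\eta$. There are $L$ relevant values of $i$, and each test appears in at most $s$ sums. Hence the terms coming from tests that involve a vertex $v$ have total weight at most
$$
\frac{s}{\Lambda}\sum_iZ_{v,i}(j-1)\leq\frac{sL}{\Lambda}=\eta\epsilon.
$$
Together with (b), this verifies the hypotheses of Lemma \ref{sums}.
\end{proof}

\section{General Bounds on the Chromatic Number}

All implied constants in this section are absolute.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, if $\rho\geq2$ and $H$ is a $k$-graph with $\lmax(H)\leq\rho^{k-1}$, then
$$
\chi(H)\leq\ch(H)\leq\left\lceil\left(1+C\Big(\frac{\ln^2k}{k}\Big)^{1/3}\right)\rho+\frac{\ln\rho}{2}+\frac{2}{\ln\rho}\right\rceil.
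$$
In particular, $\ch(H)=O(\lmax(H)^{1/(k-1)})$ for every $k$-graph with an edge.
\end{theorem}

We use two coloring processes, according to the size of $\rho$ relative to $k$, and combine them at the end of the section.

\subsection{Many Colors}

The first process colors the vertices in decreasing order of their eigenvector entries.

\begin{theorem}\label{many}
There is an absolute constant $C_1$ with the following property. Let $0<\eta\leq1/10$, and let $r\geq3$ be an integer with $\eta^3r\geq C_1k^2\ln^2r$. If $H$ is a $k$-graph with
$$
\lmax(H)\leq(1-5\eta)(k-2)^{k-2}\Big(\frac{r}{k-1}\Big)^{k-1},
$$
then $\ch(H)\leq r$.
\end{theorem}

\begin{proof}
Fix lists of size $r$. Put
$$
\epsilon=\frac1{k-2},\qquad\beta=\frac{r}{1+\epsilon},\qquad D=\epsilon\beta=\frac r{k-1},\qquad\delta=\frac\eta k.
$$
Take $t$ and $\bx$ from Lemma \ref{perron}(a), and let $B(v,e)=\beta^{2-k}x^e/x_v^k$. The hypothesis says that $\lmax(H)\leq(1-5\eta)D\beta^{k-2}$, so
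\begin{equation}\label{budget}
\sum_{e\ni v}B(v,e)\leq\ee^\eta(1-5\eta)D\leq(1-4\eta)D.
\end{equation}
At step $t(v)$, the vertex $v$ takes a uniformly random color from its list.

For an edge $e$, let $Q(e)$ be the set of its vertices with the least entry in $\bx$; these are colored last. Let $R(e)$ be the set of its other vertices whose entries are at most $\beta$ times the least. For $v\in Q(e)$ we have
\begin{equation}\label{Blower}
B(v,e)\geq\beta^{2-|Q(e)|-|R(e)|}.
\end{equation}
Let $y_v$ be the sum of $B(v,e)$ over the edges with $v\in Q(e)$ and $R(e)=\emptyset$. For a color $c$, let $Y_{v,c}$ be the sum of $\beta^{1-|Q(e)|}$ over the edges with $v\in Q(e)$ for which $R(e)$ is non-empty and entirely colored $c$. Call $v$ \emph{safe} if
$$
y_v+\sum_c\min(1,Y_{v,c})\leq(1-2\eta)D,
$$
where $c$ runs over the list of $v$. This is decided before step $t(v)$.

If some vertex to be colored in a step is unsafe, we forbid nothing in that step. Otherwise we forbid the following events, for the vertices $v$ and sets $Q(e)$ colored in that step.
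\begin{enumerate}
\item The vertex $v$ takes a color $c$ with $Y_{v,c}\geq1$. For each such $c$ in its list, this has weight $1/\beta$.
\item All of $Q(e)$ takes the color $c$, where $R(e)$ is non-empty and entirely colored $c$, and every $v\in Q(e)$ has $c$ in its list and $Y_{v,c}<1$. This has weight $\beta^{-|Q(e)|}$.
\item An edge with $R(e)=\emptyset$ becomes monochromatic. This has weight $\beta^{1-k}$ if $Q(e)=e$, and $\beta^{-|Q(e)|}$ otherwise. By (\ref{Blower}), the weight is at most $B(v,e)/\beta$ for $v\in Q(e)$.
\end{enumerate}
Each weight is at most $1/\beta\leq\eta$, and the total at a vertex is at most $(1-2\eta)D/\beta=(1-2\eta)\epsilon$. Thus condition (b) of Lemma \ref{process} holds. If all vertices are safe and no forbidden event occurs, the coloring is proper.

We enforce safety by tests. Let $v$ be a vertex, and let $\cF$ be a possibly empty set of at most $r$ edges with $v\in Q(e)$, whose sets $R(e)$ are non-empty and pairwise disjoint. The test $(v,\cF)$ involves $v$ and these sets $R(e)$. Its value after step $j$ is
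$$
(1+\eta)^{y_v-(1-2\eta)D}\prod_{e\in\cF}\eta\beta^{1-|Q(e)|}f_j(e),
$$
where $f_j(e)$ is defined as follows. If no vertex of $R(e)$ is colored yet, it is $\beta^{1-|R(e)|}$. If the colored part of $R(e)$ is non-empty and monochromatic, it is $\beta^{-p}$, where $p$ vertices of $R(e)$ remain uncolored. Otherwise it is $0$. By the examples of weights in Section 2.2, this is a test. We let it run over the $L=\lceil\delta^{-1}\ln\beta\rceil$ steps preceding $t(v)$. It involves at most $s=kr$ vertices.

By (\ref{Blower}), each factor of the product is initially at most $\eta B(v,e)$. By (\ref{budget}), the initial values for a fixed $v$ therefore sum to at most
$$
(1+\eta)^{-(1-2\eta)D}\ee^{\eta(1-4\eta)D}\leq\ee^{-\eta^2D},
$$
since $(1-2\eta)\ln(1+\eta)\geq\eta(1-3\eta)$. If the test $(v,\cF)$ involves a vertex $u\neq v$, then $u\in R(e)$ for some $e\in\cF$, and $B(v,e)\leq\beta^kB(u,e)$. Summing over $e\ni u$, over $v\in e$, and over the rest of $\cF$, we see that such tests contribute at most $k\beta^k\eta D\ee^{-\eta^2D}$. The total for any vertex is thus at most $2r^{k+1}\ee^{-\eta^2D}$.

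The hypothesis on $r$ gives $k,1/\eta\leq r$, so $\ln\Lambda=O(\ln r)$ and
$$
\ln\big(2r^{k+1}\Lambda^L\big)=O(\eta^{-1}k\ln^2r).
$$
This is at most $\eta^2D$ if $C_1$ is large, which is condition (a) of Lemma \ref{process}.

Take the run given by that lemma. Sets that are monochromatic in different colors are disjoint. Hence, on expanding the product,
$$
(1+\eta)^{y_v-(1-2\eta)D}\prod_c(1+\eta Y_{v,c})
$$
is at most the sum of the final values of the tests $(v,\cF)$, which is less than $1$. Since $1+\eta Y\geq(1+\eta)^{\min(1,Y)}$ for $Y\geq0$, every vertex is safe.
\end{proof}

Letting $\eta$ tend to zero slowly gives the spectral form of the Wanless--Wood bound.

\begin{corollary}\label{fixedk}
For fixed $k\geq3$, as $\lmax(H)\to\infty$,
$$
\ch(H)\leq\Big(\frac{k-1}{k-2}+o(1)\Big)\big((k-2)\lmax(H)\big)^{1/(k-1)}.
$$
In particular, $3$-graphs satisfy $\ch(H)\leq(2+o(1))\sqrt{\lmax(H)}$.
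\end{corollary}

\subsection{Large Uniformity}

\begin{theorem}\label{largek}
There are absolute constants $C$ and $k_0$ such that the bound of Theorem \ref{main} holds whenever $k\geq k_0$ and $2\leq\rho\leq k^4$.
\end{theorem}

The process for this range is a random greedy coloring, in the tradition of Pluh\'ar \cite{plu} and of Cherkashin and Kozik \cite{ck}. Each color is offered to each vertex in many small portions, on a schedule set by the eigenvector, so that a color which becomes unusable late costs the vertex only a small part of its share. We first prove the inequality that produces the coefficient $\frac12$.

\begin{lemma}\label{average}
Let $a\geq\ln2$ and $\alpha,\zeta\geq0$. For each $c$ in a finite set, let $d_c\in[0,2]$, and let $N_c(z)$ be an average of finitely many functions of the form
\begin{equation}\label{gform}
g(z)=\big(a+(d_c-h)_+\big)\1[h\leq z]+h-a,\qquad h\in\mathbb{R}.
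\end{equation}
If $\sum_cN_c(z)_+\leq\alpha z+\zeta$ for all $z\in[0,a+2]$, then
$$
\sum_c\frac{2d_c}{2+d_c}\leq\alpha\Big(\frac a2+\frac2a\Big)+2\zeta.
$$
\end{lemma}

\begin{proof}
Fix $c$ and write $d=d_c$. The mean of $g$ over $[d,d+a]$ equals $d$ if $h\leq d+a$, and equals $h-a>d$ otherwise. So the mean of $N_c$ over this interval is at least $d$. For $z\geq0$, define
$$
\psi_d(z)=\frac{2\cdot\1[d\leq z\leq d+a]}{a(2+d)},\qquad
\psi(z)=\frac{\1[z\leq a-2]+\1[z\leq a+2]}{2a}.
$$
With $y=a-z$, we have
$$
\int_z^\infty\psi_d\leq\frac{2(y+d)_+}{a(2+d)}\leq\frac{(y-2)_++(y+2)_+}{2a}=\int_z^\infty\psi.
$$
Indeed, the middle inequality reduces to $d(y-2)\geq0$ when $y\geq2$, and to $(2-y)(2-d)\geq0$ when $-d\leq y\leq2$. Since $(N_c)_+$ is non-negative and non-decreasing, it follows that
$$
\int_0^\infty(N_c)_+\psi\geq\int_0^\infty(N_c)_+\psi_d\geq\frac{2d}{2+d}.
$$
Now sum over $c$, and use $\int_0^\infty\psi\leq2$ and
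$$
\int_0^\infty z\psi(z)\,dz\leq\frac{(a-2)^2+(a+2)^2}{4a}=\frac a2+\frac2a.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{largek}]
Put
$$
n=\big\lceil(k/\ln^2k)^{1/3}\big\rceil,\quad\delta=\frac2n,\quad a=\ln\rho+2\delta,\quad K=\ee^{a+2\delta},\quad M=\lceil\ee^2K/\delta\rceil.
$$
It suffices to color $H$ from lists of size
\begin{equation}\label{rdef}
r=\Big\lceil\rho+\frac{\ln\rho}2+\frac2{\ln\rho}+C_2\delta\rho\Big\rceil,
\end{equation}
where $C_2$ is an absolute constant chosen at the end. We take $k_0$ large enough that $r\leq k^5$, so the implied constants below do not depend on $C_2$. Take $t$ and $\bx$ from Lemma \ref{perron}(a), and this time put $B(v,e)=\ee^{-a(k-1)}x^e/x_v^k$. For large $k$,
\begin{equation}\label{budget2}
\sum_{e\ni v}B(v,e)\leq\ee^{-\delta(k-1)}\leq\frac1{r(n+1)M}.
\end{equation}

\smallskip\noindent\emph{The process.}
Time is divided into rounds, indexed by integers, of $M$ steps each. In round $t(u)-n-1$, the vertex $u$ chooses independent uniform \emph{phases} $\sigma(u,c)\in\{1,\ldots,M\}$ for the colors $c$ in its list. In each round $t(u)-i$ with $0\leq i\leq n$, it is \emph{offered} $c$ at step $\sigma(u,c)$ of the round, whether or not it is already colored. The \emph{mass} of this offer is $q_i-q_{i+1}$, where
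$$
q_i=\ee^{-\delta i}/K\quad(0\leq i\leq n),\qquad q_{n+1}=0.
$$
Say that $u$ \emph{claims} $c$ at a step if it accepted $c$ at an earlier step or is offered $c$ at this step. An offer of $c$ to $v$ is \emph{blocked} if, for some edge $e\ni v$, every vertex of $e-v$ claims $c$ at that step. Whether an offer is blocked is determined by earlier steps.

Suppose that $u$ is uncolored and its earlier unblocked offers have total mass $\mu<1$. Its current unblocked offers are laid out in a fixed order as consecutive intervals starting at $\mu$, with lengths equal to their masses. It draws a uniform point of $[\mu,1)$ and accepts the offer containing that point, if there is one. Only the result is recorded as its move. Equivalently, $u$ holds a single hidden uniform point of $[0,1)$ throughout, and accepts the offer that covers it.

A vertex whose unblocked offers have total mass at least $1$ is colored in every run. No edge becomes monochromatic, because an offer accepted last on such an edge would have been blocked. So we need only find a run in which every vertex is colored.

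\smallskip\noindent\emph{Witnesses.}
A \emph{witness} for $v$ is a triple $\omega=(c,\tau,e)$, where $c$ is in the list of $v$, the step $\tau$ lies in a round $t(v)-i$ with $0\leq i\leq n$, and $e\ni v$ is an edge with $t(u)-n\leq t(v)-i$ for all $u\in e$. Write
$$
d_\omega=\delta i\in[0,2],\qquad h_u=\ln(x_u/x_v)=\delta(t(v)-t(u)),
$$
so that $h_u\geq d_\omega-2$ for $u\in e$. Every blocked offer has a witness $(c,\tau,e)$ such that all of $e-v$ claims $c$ at $\tau$. The offers of $c$ to a vertex $u\in e-v$ up to step $\tau$ have total mass at most
$$
p(u,\omega)=\ee^{-(d_\omega-h_u)_+}/K\geq\ee^{-2}/K.
$$

Consider one vertex $u$ in isolation, and let an opponent who sees its past moves decide which of its offers are blocked. For an event $A$ concerning the moves of $u$, let $\val(A)$ be the largest probability of $A$ that the opponent can achieve. Let $\val_j(A)$ be the same maximum, starting from the record of the moves and blocked offers of $u$ through step $j$. In the actual process, once the earlier steps are fixed, $\val_j(A)$ is a function of the move of $u$ at step $j$, with mean at most $\val_{j-1}(A)$.

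Let $\omega_i=(c_i,\tau_i,e_i)$, $1\leq i\leq b$, be witnesses for $v$ with distinct colors and with $u\in e_i-v$. Let $A$ be the event that $u$ claims $c_i$ at $\tau_i$ for every $i$. Since $u$ accepts at most one color, $A$ requires either that all $b$ phases take prescribed values, or that $b-1$ of them do and the remaining color $c_i$ is accepted before $\tau_i$. Given the phases, this acceptance has probability at most $p(u,\omega_i)$, whatever the opponent does. Hence
\begin{equation}\label{valbound}
\begin{split}
\val(A)&\leq M^{-b}+M^{1-b}\sum_ip(u,\omega_i)\\
&\leq\prod_i\Big(p(u,\omega_i)+\frac1M\Big)\leq\prod_i\ee^\delta p(u,\omega_i).
\end{split}
\end{equation}

\smallskip\noindent\emph{The tests.}
For a witness $\omega=(c,\tau,e)$ for $v$ and a number $z\geq0$, put
$$
N_\omega(z)=\frac1{k-1}\sum_{u\in e-v}\Big[\big(a+(d_\omega-h_u)_+\big)\1[h_u\leq z]+h_u-a\Big].
$$
Since $B(v,e)=\prod_{u\in e-v}\ee^{h_u-a}$, this definition says that
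\begin{equation}\label{Nmeaning}
\prod_{u\in e-v:\ h_u\leq z}\ee^{2\delta}p(u,\omega)=B(v,e)\,\ee^{-(k-1)N_\omega(z)}.
\end{equation}
The vertices $u$ with $-2\leq h_u\leq a+2$ make all their non-trivial moves within an interval of
$$
L=M\big(\lceil(a+2)/\delta\rceil+2n+2\big)=O(\rho\delta^{-2}\ln k)
$$
steps that depends only on $v$. All tests for $v$ will run over this interval. We apply Lemma \ref{process} with $s=kr$, $\eta=1/4$, $\epsilon=\delta/L$ and no forbidden events. Define $\zeta$ by $\ee^{(k-1)\zeta}=6kL\Lambda^L$. Since $\ln\Lambda=O(\ln k)$,
\begin{equation}\label{zeta}
\zeta=O\Big(\frac{\rho\ln^2k}{\delta^2k}\Big)=O(\delta\rho).
\end{equation}

We make a test for each triple $(v,\cW,z)$ in which $\cW$ is a set of witnesses for $v$ with distinct colors, $z\in[0,a+2]$ is a multiple of $\delta$, and
\begin{equation}\label{light}
\sum_{\omega\in\cW}N_\omega(z)\geq\frac{k}{k-1}z+\zeta.
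\end{equation}
Call $u$ \emph{tested} if $h_u\leq z$ and $u\in e-v$ for some $(c,\tau,e)\in\cW$. Let $A_u$ be the event that $u$ claims $c$ at $\tau$ for all such witnesses. The test involves $v$ and the tested vertices. If its starting time is $i$, its value after step $j$ is
$$
\prod_{u\text{ tested}}(1+\epsilon)^{i+L-j}\val_j(A_u).
$$
Taking $T$ to be the set of all tested vertices in the definition of weight shows that this is a test. Its final value is the indicator that every $A_u$ occurs. By $(1+\epsilon)^L\leq\ee^\delta$, together with (\ref{valbound}), (\ref{Nmeaning}) and (\ref{light}), its initial value is at most
$$
\ee^{-(k-1)\zeta}\,\ee^{-kz}\prod_{(c,\tau,e)\in\cW}B(v,e).
$$

Fix $z$. By (\ref{budget2}), the sum of $B(v,e)$ over all witnesses for $v$ is at most $1$. The sum of the products over all sets $\cW$ is therefore at most $\ee$. If $u$ is tested because of $(c,\tau,e)$, then $\ee^{-kz}B(v,e)\leq B(u,e)$. The sum of $B(u,e)$ over all choices of $e\ni u$, $v\in e$, $c$ and $\tau$ is at most $k$, again by (\ref{budget2}), and the rest of $\cW$ contributes a factor of at most $\ee$. There are at most $L$ values of $z$. So the tests involving any one vertex have total initial value at most
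$$
\ee(k+1)L\,\ee^{-(k-1)\zeta}\leq\Lambda^{-L}.
$$
Lemma \ref{process} now gives a run in which every test has final value $0$.

\smallskip\noindent\emph{Every vertex is colored.}
Fix a vertex $v$ in this run. For each color $c$ that is ever blocked at $v$, take a witness for its first blocked offer, and write $d_c$ and $N_c$ for the corresponding $d_\omega$ and $N_\omega$. We claim that
$$
\sum_cN_c(z)_+<\frac k{k-1}z+\zeta\qquad(0\leq z\leq a+2).
$$
If this failed, we could round $z$ down to a multiple of $\delta$ without changing any $N_c(z)$. The witnesses with $N_c(z)>0$ would then satisfy (\ref{light}) and give a test with final value $1$. This proves the claim. Lemma \ref{average} and (\ref{zeta}) now yield
\begin{equation}\label{loss}
\sum_c\frac{2d_c}{2+d_c}\leq\frac k{k-1}\Big(\frac a2+\frac2a\Big)+2\zeta\leq\frac{\ln\rho}2+\frac2{\ln\rho}+O(\delta\rho).
\end{equation}

A color that is never blocked supplies $v$ with unblocked mass $1/K$. Any other color $c$ supplies at least $\ee^{-d_c-\delta}/K$ if $d_c<2$, and at least $0$ if $d_c=2$. The function $1-2d/(2+d)$ is at most $\ee^{-d}$ on $[0,2]$ and vanishes at $d=2$. Thus the total unblocked mass is at least
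$$
\frac{\ee^{-\delta}}K\Big(r-\sum_c\frac{2d_c}{2+d_c}\Big).
$$
Since $\ee^\delta K=\rho+O(\delta\rho)$, (\ref{rdef}) and (\ref{loss}) show that this is at least $1$ when $C_2$ is large enough. Hence $v$ is colored.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{many} with $\eta=1/10$. As $(k-1)^{k-1}/(k-2)^{k-2}\leq\ee k$, it gives
$$
\ch(H)\leq\max\big\{\lceil(2\ee k)^{1/(k-1)}\rho\rceil,\ C_3k^3\big\}
$$
for an absolute integer $C_3$. We may assume $k_0\geq C_3$. For $k<k_0$ this bound is $O(\rho)$, which suffices when $C$ is large. For $k\geq k_0$ and $\rho>k^4$ it is $\lceil(1+O(\ln k/k))\rho\rceil$, which also suffices. Theorem \ref{largek} covers the remaining case. For the last assertion, note that $\lmax(H)\geq1$ if $H$ has an edge, and take $\rho=2\lmax(H)^{1/(k-1)}$.
\end{proof}

\section{Special Hypergraphs and Sharpness}

\begin{definition}
For $r\geq2$, let $\lambda(k,r)$ be the infimum of $\lmax(H)$ over all $k$-graphs with $\chi(H)>r$.
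\end{definition}

\subsection{Complete $k$-Graphs}

The complete $k$-graph on $(k-1)r+1$ vertices has chromatic number $r+1$ and is regular of degree $\binom{(k-1)r}{k-1}\leq(\ee r)^{k-1}$. It therefore satisfies $\chi>\lmax^{1/(k-1)}/\ee$. With Theorem \ref{main}, this gives the following.

\begin{corollary}
We have $\lambda(k,r)^{1/(k-1)}=\Theta(r)$, uniformly in $k\geq3$ and $r\geq2$.
\end{corollary}

\subsection{Trees of Blocks}

We now show that $\Delta$ cannot be replaced by $\lmax$ in (\ref{el}), even if the factor $\ee k$ is enlarged to any subexponential function of $k$.

\begin{theorem}\label{tree}
For every fixed $r\geq2$,
$$
\limsup_{k\to\infty}\lambda(k,r)^{1/k}\leq r^{1-1/(2r)}.
$$
\end{theorem}

The construction follows a decision tree, as do the unsatisfiable formulas of Gebauer, Szab\'o and Tardos \cite{gst}. Each node carries a block of vertices, and each branch records the colors of a representative sample of that block. The required families of subsets come from random sampling, as in Erd\H{o}s \cite{erd64}.

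\begin{lemma}\label{samples}
Fix $r\geq2$. Let $k$ be large, $n=k^2$ and $s=\lfloor\sqrt k\rfloor$, and write $[n]=\{1,\ldots,n\}$.
\begin{enumerate}
\item[(a)] There is a family $\cS$ of at most $rn$ subsets of $[n]$ of size $s$ such that, for every $r$-coloring of $[n]$, the density of each color in some single member of $\cS$ is within $s^{-1/4}$ of its density in $[n]$.
\item[(b)] For $0\leq j\leq k$ and $p\in[1/r,1]$ with $pn$ an integer, there is a family $\cT(j,p)$ of at most $2n\ee^{2r}p^{-j}$ subsets of $[n]$ of size $j$ such that every subset of size $pn$ contains one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
By Chebyshev's inequality, a random $s$-set fails for a given coloring with probability at most $rs^{-1/2}\leq1/2$. Taking $rn$ independent sets proves (a), since $r^n2^{-rn}<1$. A random $j$-set lies in a given $pn$-set with probability at least $(p-1/k)^j\geq p^j\ee^{-2r}$. Taking $\lceil n\ee^{2r}p^{-j}\rceil$ independent sets proves (b), since $2^n\ee^{-n}<1$.
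\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Fix $0<\epsilon<1$, and put $a=\ln r$ and $\theta=(1-\frac1{2r})a+2\epsilon$. Choose $N$ with $0.9^Nr<\epsilon$. We use the notation of Lemma \ref{samples}, and $o(1)$ refers to $k\to\infty$.

Form a rooted tree of depth $(N+1)s$ in which the children of each internal node are indexed by the pairs $(S,\phi)$ with $S\in\cS$ and $\phi:S\to[r]$. The number $b=|\cS|r^s$ of children satisfies $\ln b=(1+o(1))sa$. Give each node its own copy of $[n]$, called its \emph{block}. The vertex set of $H$ is the union of the blocks.

Let $z$ be a node of depth at least $s$. For $1\leq i\leq s$, the path to $z$ specifies a pair $(S_i,\phi_i)$, where we regard $S_i$ as a subset of the block $i$ generations above $z$. For a color $c$, put $n_i=|\phi_i^{-1}(c)|$ and $A=\bigcup_i\phi_i^{-1}(c)$, so that $|A|\leq s^2\leq k$. For every $p\in[1/r,1]$ with $pn$ an integer and
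\begin{equation}\label{admit}
p^{-(k-|A|)}\,b^{\sum_iin_i/k}\leq\ee^{\theta k},
\end{equation}
add to $H$ all edges $A\cup T$, where $T$ runs over the copy of $\cT(k-|A|,p)$ in the block of $z$. Do this for every $z$ and $c$.

To bound the eigenvalue, let $x_v=b^{-d/k}$ for vertices in blocks of depth $d$. If $z$ has depth $d$, then by (\ref{admit}) the edges added for one triple $(z,c,p)$ satisfy $\sum x^e\leq2n\ee^{2r}\ee^{\theta k}b^{-d}$. A vertex $v$ lies only in edges added at the $b^i$ nodes that are $i$ generations below its block, for $0\leq i\leq s$. Hence
$$
\sum_{e\ni v}x^e/x_v^k\leq(s+1)\cdot rn\cdot2n\ee^{2r}\ee^{\theta k},
$$
and Lemma \ref{perron}(b) gives $\lmax(H)\leq\ee^{(\theta+o(1))k}$. As $\epsilon$ is arbitrary, it remains to show that $\chi(H)>r$ for large $k$.

Suppose that $H$ has a proper $r$-coloring. Walk down from the root, always moving to a child $(S,\phi)$ for which $S$ represents the current block as in Lemma \ref{samples}(a) and $\phi$ is the actual coloring of $S$. Let $p_c(d)$ be the density of color $c$ in the block reached at depth $d$. We measure the imbalance of this block by
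$$
I_d=\sum_c\big(rp_c(d)-1\big)_+=\sum_c\big(1-rp_c(d)\big)_+\leq r.
$$
Fix $d\geq s$, and define two averages over the preceding $s$ blocks:
$$
m_c=\frac1s\sum_{i=1}^sp_c(d-i),\qquad w_c=\sum_{i=1}^s\frac{2(s-i)+1}{s^2}\,p_c(d-i).
$$
Expanding the square and using $p_c(d-i)p_c(d-j)\leq p_c(d-i)$ for $i\leq j$ shows that $m_c^2\leq w_c$. The coefficients in $w_c$ sum to $1$, so by convexity
\begin{equation}\label{convex}
\sum_c(1-rw_c)_+\leq\max_{1\leq i\leq s}I_{d-i}.
\end{equation}

Let $c$ be any color with $p=p_c(d)\geq1/r$. At the node reached, the set $A$ is entirely colored $c$, and so is some member of $\cT(k-|A|,p)$. Thus (\ref{admit}) must fail. We have $n_i=s(p_c(d-i)+o(1))$ and $s^2=(1+o(1))k$, so taking logarithms gives
$$
(1-m_c)\ln(1/p)+a(m_c-w_c/2)>\theta-\epsilon
$$
for large $k$, uniformly over colorings. This rearranges to
$$
(1-m_c)\ln(rp)<\frac a{2r}(1-rw_c)-\epsilon.
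$$
The left side is non-negative, so $1-rw_c>\epsilon$. In particular $m_c<r^{-1/2}$, and
$$
\ln(rp)\leq\frac{\ln r}{2(r-\sqrt r)}(1-rw_c)\leq0.6\,(1-rw_c).
$$
Here the last inequality is checked directly for $r=2$, and follows from $\ln r\leq2(\sqrt r-1)$ for $r\geq3$. Since $\ee^{0.6y}-1\leq0.9y$ on $[0,1]$, we obtain $rp-1\leq0.9(1-rw_c)$.

At least one color has $p_c(d)\geq1/r$. Summing over all such colors and using (\ref{convex}), we find that for every $d\geq s$,
$$
I_d\leq0.9\max_{1\leq i\leq s}I_{d-i}\qquad\text{and}\qquad\max_{1\leq i\leq s}I_{d-i}>\epsilon.
$$
The first inequality gives $I_d\leq0.9^{\lfloor d/s\rfloor}r$ for all $d$. This contradicts the second at $d=(N+1)s$.
\end{proof}

\subsection{A Fixed Number of Colors}

Theorems \ref{main} and \ref{tree} agree up to an additive error that tends to zero as $r$ grows. In particular, the term $\frac12\ln\rho$ in Theorem \ref{main} cannot be lowered by any positive constant.

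\begin{corollary}\label{sharp}
For every sufficiently large $r$,
$$
r-\frac{\ln r}2-\frac3{\ln r}\leq\liminf_{k\to\infty}\lambda(k,r)^{1/k}\leq\limsup_{k\to\infty}\lambda(k,r)^{1/k}\leq r-\frac{\ln r}2+\frac{\ln^2r}{8r}.
$$
\end{corollary}

\begin{proof}
Let $\rho$ be the expression on the left. For large $r$ we have $\rho+\frac12\ln\rho+2/\ln\rho<r$, so Theorem \ref{main} gives $\lambda(k,r)\geq\rho^{k-1}$ for all large $k$. The upper bound follows from Theorem \ref{tree} and $\ee^{-y}\leq1-y+y^2/2$, with $y=\ln r/(2r)$.
\end{proof}

For very small $r$, a direct use of Lemma \ref{sums} does better than Theorem \ref{main}. We shorten each edge by discarding the vertices with the largest eigenvector entries; compare the truncation of clauses by Scheder and Zumstein \cite{sz}.

\begin{theorem}\label{smallr}
For all $k\geq3$ and $r\geq2$, we have $\lambda(k,r)\geq r^{(k-1)/2}/(4k)$.
\end{theorem}

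\begin{proof}
Put $\epsilon=1/k$ and $\beta=r/(1+\epsilon)$. Suppose that $H$ has an edge and $\lambda=\lmax(H)\leq r^{(k-1)/2}/(4k)$, so that $\lambda\leq\frac\epsilon2\beta^{(k-1)/2}$. Take a positive eigenvector on each component and let $B(v,e)=x^e/(\lambda x_v^k)$. Then $\sum_{e\ni v}B(v,e)\leq1$ and $\prod_{v\in e}B(v,e)=\lambda^{-k}$.

Order the vertices of an edge $e$ as $v_1,\ldots,v_k$, with $B(v_j,e)$ non-increasing. The $k$ numbers $\frac\epsilon2B(v_j,e)\beta^{j-1}$ have product at least $1$, and the first is less than $1$. Hence $\beta^{1-j}\leq\frac\epsilon2B(v_j,e)$ for some $j\geq2$. In a uniformly random $r$-coloring, let $Z_e$ be the indicator that $v_1,\ldots,v_j$ have the same color. Its weight $\beta^{1-j}$ is at most $\frac\epsilon2B(v,e)$ for every $v$ in its support. Lemma \ref{sums} with $\eta=1/2$ gives a proper coloring.
\end{proof}

\section{Conclusion and Open Problems}

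The results above give the order of the best bound on $\chi$ in terms of $\lmax$ for every uniformity, and its first two terms when the uniformity is large. They leave the following finer questions open.
\begin{enumerate}
\item What is the best constant in Corollary \ref{fixedk}? For $k=3$, the best coefficient of $\sqrt{\lmax}$ lies between $1/\sqrt2$, given by complete $3$-graphs, and $2$. Is it the same as the best coefficient of $\sqrt\Delta$?
\item Does $\lambda(k,r)^{1/k}$ converge for each fixed $r$, and to what? For two colors, Theorems \ref{tree} and \ref{smallr} place its limit points between $2^{1/2}$ and $2^{3/4}$.
\item Can the error $(\ln^2k/k)^{1/3}$ in Theorem \ref{main} be replaced by $\ln k/k$ for all $\rho$, as it can for $\rho>k^4$?
\item Can colorings that meet these bounds be found in polynomial time?
\end{enumerate}

\end{document}
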